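\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{Sharp Poisson approximation for the frequency counts of Gibbs-type random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Gibbs-type prior of index $\sigma\in(0,1)$, an observed sample and an additional sample of size $m$. We show that the posterior law of the numbers of species with frequencies $1,\dots,b$ is close in total variation to a mixture of independent Poisson laws if and only if $b=o(m)$. No assumption on the prior is needed. Given the $\sigma$-diversity, the error has order $m^{\sigma-1}+(b/m)^{1-\sigma/2}$, and we compute its leading term. For the two-parameter Poisson--Dirichlet and normalized generalized gamma processes, the error of the mixture is asymptotic to an explicit constant times $(b/m)^{1-\sigma/2}$ as $b$ grows. For the former we also find the exact Berry--Esseen rate in the limit theorem of Favaro, Lijoi and Pr\"unster. Finally, when the observed sample is large, the whole frequency spectrum of the new species is approximately mixed Poisson, uniformly in $m$.
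\end{abstract}

\maketitle

\section{Introduction}

Let $(X_n)_{n\ge1}$ be an exchangeable sequence directed by an almost surely discrete random probability measure (r.p.m.). We regard its atoms as species and its weights as their proportions in a population. The ties among $X_1,\dots,X_n$ define a random partition $\Pi_n$ of $[n]=\{1,\dots,n\}$, and we write $\Pi=(\Pi_n)_{n\ge1}$. Let $K_n$ be the number of blocks of $\Pi_n$, and $M_{l,n}$ the number of its blocks of size $l$.

Suppose that a basic sample of size $n$ is followed by an additional sample of size $m$. We denote by $N_{l,m}$ the number of new species with frequency $l$, that is, of blocks of $\Pi_{n+m}$ that have size $l$ and do not meet $[n]$. Inference on rare species rests on the conditional laws of the counts $M_{l,n+m}$ and $N_{l,m}$ given $\Pi_n$.

\subsection{Gibbs-type r.p.m.'s and partitions}
Write $(x)_k$ and $(x)_{[k]}$ for ascending and descending factorials. The r.p.m.\ is of \emph{Gibbs type} if each partition of $[n]$ with block sizes $n_1,\dots,n_j$ has probability
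\begin{equation}\label{eppf}
V_{n,j}\prod_{i=1}^j(1-\sigma)_{n_i-1}.
\end{equation}
Throughout, $\sigma\in(0,1)$, and the two trivial partitions of $\mathbb N$ have probability zero.

We recall the structure of these models \cite{GP,Pit03,Pit06}. The ratio $K_n/n^\sigma$ converges almost surely to the \emph{$\sigma$-diversity} $S\in(0,\infty)$. The law of $S$ can be arbitrary, and it determines the law of $\Pi$. The conditional law $\P_s$ given $S=s$ is the same in all models. Under $\P_s$ the weights are the points of a Poisson process with intensity $s\nu$, conditioned to have sum one, where
\[
\nu(\dd x)=\frac{\sigma}{\Gamma(1-\sigma)}x^{-1-\sigma}\dd x .
\]
Moreover, $\P_s$ is of the form \eqref{eppf} with
\begin{equation}\label{Vs}
V_{n,j}(s)=(\sigma s)^j\frac{W_{n-j\sigma}(s)}{W_0(s)},\qquad
W_\alpha(s)=\sum_{k\ge0}\frac{(-s)^k}{k!\,\Gamma(\alpha-k\sigma)} .
\end{equation}
The entire functions $W_\alpha$ are Wright functions. We also use the Sibuya probabilities
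\[
p_l=\frac{\sigma(1-\sigma)_{l-1}}{l!}\sim\frac{\sigma\, l^{-1-\sigma}}{\Gamma(1-\sigma)} .
\]

\subsection{Examples}
The \emph{two-parameter Poisson--Dirichlet process} $\mathrm{PD}(\sigma,\theta)$, with $\theta>-\sigma$, has $V_{n,j}=\prod_{i=1}^{j-1}(\theta+i\sigma)/(\theta+1)_{n-1}$. Its diversity has density proportional to $s^{\theta/\sigma-1}W_0(s)$.

We call a Gibbs-type prior \emph{regular} if, for some $\theta>-\sigma$, the law of $S$ has a density $\eta$ with respect to its law under $\mathrm{PD}(\sigma,\theta)$, and $x\mapsto\eta(e^x)$ is bounded with two bounded continuous derivatives. Besides $\mathrm{PD}(\sigma,\theta)$ itself, this covers the \emph{normalized generalized gamma process}, for which $\theta=0$ and $\eta(s)\propto\exp(-cs^{-1/\sigma})$.

\subsection{Aims and outline of the paper}
Favaro, Lijoi and Pr\"unster \cite{FLP} computed the conditional factorial moments of $M_{l,n+m}$ and $N_{l,m}$. Their Theorem~4 treats $\mathrm{PD}(\sigma,\theta)$ and a fixed $l$. It states that, given a basic sample with $j$ species, both counts divided by $p_lm^\sigma$ converge in distribution to a random variable $Z_{n,j}$. This variable has the posterior law of $S$.

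Later work gave the joint posterior law of the counts below a fixed threshold \cite{CFN} and conditional large deviations \cite{FF}. Dolera and Favaro \cite{DF} proved a Berry--Esseen bound for the total number of species under $\mathrm{PD}(\sigma,\theta)$ with $\theta>0$. In the unconditional setting, Gaussian fluctuations for fixed $l$ are due to Bercu and Favaro \cite{BF}. Banderier, Kuba and Wallner \cite{BKW} and Stufler \cite{Stu} found a mixed Poisson limit when $l$ has order $m^{\sigma/(1+\sigma)}$. Garza and Wang \cite{GW} obtained functional limits at and below that scale, and Maller and Shemehsavar \cite{MS} treated sizes proportional to the sample size. For deterministic weights, Barbour and Gnedin \cite{BG} approximated a single count by a translated Poisson law.

Much more is known for the Ewens partition, $\sigma=0$. There, the first $b$ counts in a sample of size $n$ are close in total variation to independent Poisson variables exactly when $b=o(n)$ \cite{ABT}. The error has order $b/n$ \cite{Bar92}, and its leading term is known \cite{AST}. We know of no counterpart of these results for $\sigma>0$. Our aim is to provide one, for all Gibbs-type priors and conditionally on a basic sample. The limit theorem of \cite{FLP} then becomes a statement about one coordinate of a single approximation.

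The proofs use the generator form of Stein's method \cite{Bar88}, applied through conditional intensities as in \cite{SS}. The main new step is an identity that merges a small block into a randomly chosen large one. It removes the constraint that the block sizes add up to the sample size, at a cost that can be computed to first order.

Section~\ref{sec2} contains the general results, Section~\ref{sec3} specializes them to the Poisson--Dirichlet process, and Section~\ref{sec4} contains the proofs.

\section{Approximation of the frequency counts}\label{sec2}

Let $A$ be the event that $\Pi_n$ equals a given partition, with block sizes $n_1,\dots,n_j$, and put $a=n-j\sigma$. We write $\P_A=\P[\,\cdot\mid A]$ and $\P_{A,s}=\P_s[\,\cdot\mid A]$. The choice $n=j=1$ gives the unconditional law. Except in Theorem~\ref{T4}, the event $A$ is fixed and limits are taken as $m\to\infty$.

For $1\le b=b_m\le m$, let $\xi=(\xi_1,\dots,\xi_b)$ be either of the vectors
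\[
\mathbf M=(M_{1,n+m},\dots,M_{b,n+m}),\qquad \mathbf N=(N_{1,m},\dots,N_{b,m}).
\]
Let $Q_\lambda$ be the joint law of independent Poisson variables with means $\lambda p_1,\dots,\lambda p_b$. We study
\[
\Delta(s)=\dtv\bigl(\P_{A,s}[\xi\in\cdot\,],\,Q_{sm^\sigma}\bigr),\qquad
\Delta=\dtv\bigl(\P_A[\xi\in\cdot\,],\,\E_A[Q_{Sm^\sigma}]\bigr).
\]
Clearly $\Delta\le\E_A[\Delta(S)]$. The relevant scales are
\[
\eps_1=m^{\sigma-1},\qquad \eps_2=(b/m)^{1-\sigma/2},\qquad \eps=\eps_1+\eps_2 .
\]

\subsection{Range and order of the approximation}

\begin{thm}\label{T1}
Let $(X_n)_{n\ge1}$ be directed by a Gibbs-type r.p.m.
\begin{enumerate}
\item[(i)] $\Delta\to0$ if and only if $b/m\to0$.
\item[(ii)] There is a number $\tau$, depending only on $\sigma$, with the following property. If $\E[S^\tau]<\infty$ or $n-j\ge\tau$, then $\Delta\le\E_A[\Delta(S)]\le C\eps$ for all $1\le b\le m$, where $C$ does not depend on $b$ or $m$.
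\end{enumerate}
\end{thm}

Thus the bound holds for every prior once the basic sample contains enough ties. Some hypothesis is needed in (ii). Indeed, for $n=1$ the distance $\Delta$ is at least the probability that a mixed Poisson variable with mean $\sigma Sm^\sigma$ exceeds $m+1$, and this can decay arbitrarily slowly.

\subsection{Exact asymptotics}
Set
\[
\rho_b=\sum_{l\le b}p_l,\qquad \mu_b=\frac1{\rho_b}\sum_{l\le b}lp_l,\qquad v_b=\sum_{l\le b}(l-\mu_b)^2p_l .
\]
Then $\mu_b\le Cb^{1-\sigma}$, $v_b>0$ for $b\ge2$, and $v_b\sim\sigma b^{2-\sigma}/\{(2-\sigma)\Gamma(1-\sigma)\}$ as $b\to\infty$. Let $u=\#\{i:n_i=1\}$ if $\xi=\mathbf M$, and $u=0$ if $\xi=\mathbf N$. The basic sample enters the leading term through the function
\begin{equation}\label{kappa}
\kappa(s)=\frac{u\,W_{a-1+\sigma}(s)}{\sigma s\,W_a(s)}-\frac{W_{a-1}(s)}{W_a(s)} .
\end{equation}
It is analytic on $(0,\infty)$ and tends to $-\infty$ as $s\to\infty$, by \eqref{wright} below. Hence its zeros are isolated.

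\begin{thm}\label{T2}
For every $s>0$ and $b=o(m)$,
\[
\Delta(s)=\frac12\,\E\left|\frac{\sigma^2s\rho_b}{2m^{1-\sigma}}\,(1-\zeta_1^2)+\frac{\kappa(s)\sqrt{s\,v_b}}{m^{1-\sigma/2}}\,\zeta_2\right|+o(\eps),
\]
where $\zeta_1$ and $\zeta_2$ are independent standard normal variables.
\end{thm}

In particular, $\Delta(s)$ has exact order $\eps$ whenever $\kappa(s)\ne0$. Since $\P_s$ is itself a Gibbs-type model, neither term of the bound in Theorem~\ref{T1}(ii) can be improved. The two terms are comparable when $b$ has order $m^{\sigma/(2-\sigma)}$. For fixed $b$ one obtains $\Delta(s)\sim\sigma^2s\rho_b\,m^{\sigma-1}/\sqrt{2\pi e}$.

The term of order $\eps_1$ reflects a small deficit in the variance of the total count. Mixing over a smooth law of $S$ removes it.

\begin{thm}\label{T3}
Let $b=o(m)$, and assume one of the following:
\begin{enumerate}
\item[(a)] the prior is regular;
\item[(b)] the hypothesis of Theorem~\ref{T1}(ii) holds and $b/m^{\sigma/(2-\sigma)}\to\infty$.
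\end{enumerate}
Then
\[
\Delta=\frac{\sqrt{v_b}}{\sqrt{2\pi}\;m^{1-\sigma/2}}\;\E_A\bigl[\sqrt S\,|\kappa(S)|\bigr]+o(\eps_2).
\]
The expectation is finite, and in case (a) it is positive.
\end{thm}

Taking $b=l$ in Theorem~\ref{T2} and integrating over $s$ gives the following.

\begin{cor}
Consider any Gibbs-type prior, and let $l=l_m$ and $\lambda=p_lm^\sigma$. The following hold under $\P_A$.
\begin{enumerate}
\item[(i)] If $\lambda\to\infty$, then $\xi_l/\lambda\to S$ in probability, and $(\xi_l-\lambda S)/\sqrt{\lambda S}$ is asymptotically standard normal.
\item[(ii)] If $\lambda\to c\in(0,\infty)$, then $\xi_l$ converges in law to a mixed Poisson variable with mean $cS$.
\end{enumerate}
\end{cor}

This contains \cite[Theorem~4]{FLP}. It also extends the Poisson--Dirichlet phase transition of \cite{BKW} to the posterior law under any Gibbs-type prior.

\subsection{Large basic samples}
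In applications $m$ is often no larger than $n$. The next bound is uniform in $m$ and concerns all new species at once. Let $\widetilde Q_s$ be the joint law of independent Poisson variables with means
\[
s\,(n+m)^\sigma p_l\Bigl(\frac m{n+m}\Bigr)^l,\qquad l\ge1 .
\]

\begin{thm}\label{T4}
There is a constant $C$, depending only on $\sigma$, such that for all $n$, $m$, $A$ and $s$,
\[
\dtv\bigl(\P_{A,s}[(N_{l,m})_{l\ge1}\in\cdot\,],\,\widetilde Q_s\bigr)\le C\,\frac{j+sn^\sigma+\sqrt{sn^\sigma}\,|j-sn^\sigma|}{n}.
\]
For fixed $s$, the mean of the right side over $\Pi_n$ under $\P_s$ is $O(n^{\sigma-1})$.
\end{thm}

By dominated convergence, the distance between $\P_A[(N_{l,m})_{l\ge1}\in\cdot\,]$ and $\E_A[\widetilde Q_S]$ therefore tends to zero in mean over $\Pi_n$ as $n\to\infty$. This holds uniformly in $m$ and for every Gibbs-type prior.

\begin{rmk}
Two questions are not settled here. For priors that are not regular and $b=O(m^{\sigma/(2-\sigma)})$, the order of $\Delta$ depends on the law of $S$, and we do not determine it in general. For growing $n$, we treat only the new species.
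\end{rmk}

\section{Illustration: the two-parameter Poisson--Dirichlet process}\label{sec3}

Put $\gamma=j+\theta/\sigma>0$. By \eqref{Vs}, the posterior density of $S$, which is the density of $Z_{n,j}$, equals
\begin{equation}\label{post}
\frac{\Gamma(n+\theta)}{\Gamma(\gamma)}\,s^{\gamma-1}W_a(s).
\end{equation}
Its moment of order $r$ is $(\gamma)_r\Gamma(n+\theta)/\Gamma(n+\theta+r\sigma)$. Hence, for $2\le b=o(m)$, Theorem~\ref{T3} gives
\[
\Delta\sim\frac{\sqrt{v_b}}{\sqrt{2\pi}\,m^{1-\sigma/2}}\,\frac{\Gamma(n+\theta)}{\Gamma(\gamma)}\int_0^\infty s^{\gamma-1/2}\Bigl|\frac{uW_{a-1+\sigma}(s)}{\sigma s}-W_{a-1}(s)\Bigr|\dd s .
\]
For example, if $\sigma=1/2$, $n=1$ and $\xi=\mathbf M$, then $\kappa(s)=3/2-s^2/4$.

We can also give the exact rate of convergence in \cite[Theorem~4]{FLP}, for all parameter values and uniformly in $l$.

\begin{thm}\label{T5}
Let $(X_n)_{n\ge1}$ be directed by a $\mathrm{PD}(\sigma,\theta)$ process, and let $\xi_l$ be $M_{l,n+m}$ or $N_{l,m}$. There is $C=C(\sigma,\theta,n)$ such that, whenever $\lambda=p_lm^\sigma\ge1$,
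\[
C^{-1}\lambda^{-(\gamma\wedge1)}\le\sup_x\bigl|\P_A[\xi_l/\lambda\le x]-\P[Z_{n,j}\le x]\bigr|\le C\lambda^{-(\gamma\wedge1)} .
\]
\end{thm}

For fixed $l$ the rate is therefore $m^{-\sigma}$, except when $j=1$ and $\theta<0$. In that case it is $m^{-(\sigma+\theta)}$.

\section{Proofs}\label{sec4}

We write $N=n+m$ and $K=K_N$. Under $\P_s$ we put $\Lambda=sm^\sigma$ and $\lambda_l=\Lambda p_l$. Constants $C$ do not depend on $m$, $b$, $l$ or $s$. The symbol $C_s$ stands for $C(1+s)^{\tau_0}$, where the exponent $\tau_0$ may change from line to line but depends only on $\sigma$ and on the order of the moment being bounded.

We first collect some known facts. The series in \eqref{Vs} gives
\begin{equation}\label{rec}
W_\alpha'=-W_{\alpha-\sigma},\qquad W_{\alpha-1}(s)=(\alpha-1)W_\alpha(s)+\sigma sW_{\alpha-\sigma}(s).
\end{equation}
By \cite{Wri}, for each real $\alpha$ there is $c_\alpha>0$ such that, as $s\to\infty$,
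\begin{equation}\label{wright}
W_\alpha(s)\sim c_\alpha\,s^{(1/2-\alpha)/(1-\sigma)}\exp\bigl\{-(1-\sigma)(\sigma^\sigma s)^{1/(1-\sigma)}\bigr\}.
\end{equation}
For given $s$, let $f_\alpha(y)=y^{\alpha-1}W_\alpha(sy^{-\sigma})$. These functions are smooth on $[0,1]$, and $f_\alpha'=f_{\alpha-1}$. The function $f_0$ is the stable density with Laplace transform $\exp(-sz^\sigma)$. For $\alpha>0$, $f_\alpha$ is the convolution of $f_0$ with $y^{\alpha-1}/\Gamma(\alpha)$.

The Mecke formula has the following standard consequences; see \cite{Pit03,Jam}.
\begin{enumerate}
\item[(P1)] Under $\P_s$, the $k$th factorial moment measure of the weights is
\[
s^k\nu(\dd x_1)\cdots\nu(\dd x_k)\,f_0(1-x_1-\dots-x_k)/f_0(1).
\]
\item[(P2)] Under $\P_{A,s}$, the weights of the unobserved species have the law of a Poisson process with intensity $s\nu$, tilted by $(1-D)^{a-1}\ind\{D<1\}$, where $D$ is their sum. Given these, the weights of the observed species are $1-D$ times a Dirichlet vector with parameters $n_i-\sigma$.
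\end{enumerate}
If $D$ has density proportional to $(1-y)^{\alpha-1}f_0(y)$ on $(0,1)$, as it does in (P2) with $\alpha=a$, then
\begin{equation}\label{mom}
\E[(1-D)^{-x}]=\frac{\Gamma(\alpha-x)W_{\alpha-x}(s)}{\Gamma(\alpha)W_\alpha(s)},\qquad x<\alpha .
\end{equation}

\subsection{Four lemmas}
Let $H$ be $N$ divided by the largest block size of $\Pi_N$. Let $K^{>k}$ be the number of blocks of $\Pi_N$ with more than $k$ elements, and put $\rho_0=0$.

\begin{lem}\label{L1}
For each integer $p\ge1$ one has $\E_s[H^p]\le C_s$. For $0\le k\le m$,
\[
\E_s\bigl[(K^{>k}-\Lambda(1-\rho_k))^2\bigr]\le C_s\{1+m^\sigma(1-\rho_k)\}.
\]
\end{lem}

\begin{proof}
Fix an integer $r>p/(1-\sigma)$. As $H\le N$, we may assume $N\ge r$. Let $Y$ be the total size of the blocks of $\Pi_N$ that meet $[r]$, and let $1-D$ be the total weight of these species. Then $H\le rN/Y$, and given $D$ the variable $Y-r$ is binomial with parameters $N-r$ and $1-D$. It follows that $\E_s[H^p]\le C\E_s[(1-D)^{-p}]$. Conditioning on $\Pi_r$ and using \eqref{mom} and \eqref{wright} bounds this by $C_s$.

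Next let $F(x)=f_0(1-x)/f_0(1)$. With $z=s(1-x)^{-\sigma}$,
\[
(\log F)'(x)=\frac{1-\sigma zW_{-\sigma}(z)/W_0(z)}{1-x}.
\]
The ratio $zW_{-\sigma}(z)/W_0(z)$ tends to $-1$ at zero and grows like a positive multiple of $z^{1/(1-\sigma)}$ at infinity. Hence $-C_s\le(\log F)'\le C$ on $[0,1/2]$, and so $|F(x)-1|\le C_sx$ there.

Let $t(x)$ be the probability that a binomial $(N,x)$ variable exceeds $k$. It is the distribution function of the beta $(k+1,N-k)$ law. Since $1-\rho_k=(1-\sigma)_k/k!$, we get
\[
\int_0^1t\,\dd\nu=(1-\rho_k)\frac{\Gamma(N+1)}{\Gamma(N+1-\sigma)}-\frac1{\Gamma(1-\sigma)} .
\]
Thus $L:=s\int_0^{1/4}t\,\dd\nu=\Lambda(1-\rho_k)+O(C_s)$.

Let $K'$ count the species of weight at most $1/4$ that occur more than $k$ times, so that $0\le K^{>k}-K'\le3$. Multinomial counts are negatively associated \cite{JP}, and $\int_0^1x\,\nu(\dd x)<\infty$. So (P1) gives $\E_s[K']=L+O(C_s)$ and
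\[
\E_s[K'(K'-1)]\le s^2\iint_{[0,1/4]^2}t(x)t(y)F(x+y)\,\nu(\dd x)\nu(\dd y)\le L^2+C_sL .
\]
Therefore $\E_s[(K'-L)^2]\le C_s(1+L)$.
\end{proof}

Define $R=V_{N,K+1}(s)/\{\sigma\Lambda V_{N,K}(s)\}$ by means of \eqref{Vs}, also when $K=N$.

\begin{lem}\label{L2}
There is $c>0$ such that, if $\Lambda\le cm$ and $m\ge1/c$, then $R\le C$ and
\begin{gather*}
|R-1|\le C\,\frac{1+|K-\Lambda|}m,\\
\Bigl|R-1-\sigma^2\frac{\Lambda-K}m\Bigr|\le C\,\frac{m+\Lambda|K-\Lambda|+(K-\Lambda)^2}{m^2}.
\end{gather*}
\end{lem}

\begin{proof}
Put $\alpha=N-K\sigma\in[(1-\sigma)N,N]$ and $\phi(x)=sW_{\alpha-x-\sigma}(s)/W_{\alpha-x}(s)$, so that $\Lambda R=\phi(0)$. Let $\mathcal E(x)$ be the quantity in \eqref{mom}. It is log-convex, so $r(x)=\mathcal E(x+1)/\mathcal E(x)$ is nondecreasing. By \eqref{rec} and \eqref{mom},
\begin{equation}\label{rphi}
r(x)=1+\frac{\sigma\phi(x)}{\alpha-x-1},\qquad
\phi(x)=s\,\frac{\Gamma(\alpha-x)}{\Gamma(\alpha-x-\sigma)}\,\frac{\mathcal E(x+\sigma)}{\mathcal E(x)} .
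\end{equation}
Write $r(0)=1+z$ and $r(1)=(1+z)(1+\delta)$, with $z>0$ and $\delta\ge0$. Log-convexity gives $\mathcal E(\sigma)\le\mathcal E(1)^\sigma$ and $\mathcal E(1)/\mathcal E(\sigma)\le r(1)^{1-\sigma}$. Hence
\begin{equation}\label{sand}
\frac{(1+z)^\sigma}{1+\delta}\le\mathcal E(\sigma)\le(1+z)^\sigma .
\end{equation}
By \eqref{rphi} and \eqref{sand}, $z\le C(\Lambda/m)(1+z)^\sigma$. For small $c$ this forces $z\le1$, and then $R\le C$. Again by \eqref{rphi},
\[
\frac{z+\delta+z\delta}{z}=\frac{r(1)-1}{r(0)-1}=\frac{\alpha-1-\sigma}{\alpha-2}\,\frac{r(\sigma)}{r(0)}\le\frac{\alpha-1}{\alpha-2}\,(1+\delta).
\]
Thus $\delta\le z(1+\delta)/(\alpha-2)$, and so $\delta=O(1/m)$.

Substituting \eqref{sand} in \eqref{rphi} now gives $\phi(0)=s\{\alpha-1+\sigma\phi(0)\}^\sigma\{1+O(1/m)\}$. Equivalently,
\[
R=(1+y)^\sigma+O(1/m),\qquad y=\frac{\sigma(\Lambda-K)+\sigma\Lambda(R-1)}m ,
\]
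where $(1-\sigma)/2\le1+y\le C$. Hence $|R-1|\le Cc|R-1|+C(1+|K-\Lambda|)/m$, which is the first bound if $c$ is small. The second follows from $R-1=\sigma y+O(y^2+1/m)$.
\end{proof}

Let $e_l$ be the unit vectors of $\mathbb Z^b$, and put $\nabla_lh(x)=h(x+e_l)-h(x)$ and $|x|=\sum_lx_l$. The next lemma is a form of the first-difference estimates in \cite{Bar88}.

\begin{lem}\label{L3}
Let $Q$ be the law of independent Poisson variables with means $\lambda_1,\dots,\lambda_b>0$, and let $h:\mathbb N_0^b\to[0,1]$. There are functions $g_1,\dots,g_b$ such that, for all $x$,
\[
h(x)-Qh=\sum_l\{x_lg_l(x-e_l)-\lambda_lg_l(x)\},\qquad \sum_l\lambda_lg_l(x)^2\le1 .
\]
For every polynomial $\Phi$,
\begin{equation}\label{cov}
Q\Bigl[\sum_l\lambda_lg_l\nabla_l\Phi\Bigr]=\mathrm{Cov}_Q(h,\Phi).
\end{equation}
If $h$ depends only on $x_l$, then so does $g_l$, and $g_k=0$ for $k\ne l$. If in addition $h$ is nonincreasing, then $g_l\le0$.
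\end{lem}

\begin{proof}
Let $P_th(x)=\E[h(x^t+Z^t)]$ be the immigration--death semigroup. Here $x^t$ is the binomial thinning of $x$ with retention probability $e^{-t}$, and $Z^t$ has independent Poisson coordinates with means $\lambda_l^t=(1-e^{-t})\lambda_l$. Put $g_l=\int_0^\infty\nabla_lP_th\,\dd t$. Integrating the Kolmogorov equation over $t$ gives the first identity. Moreover,
\[
\nabla_lP_th(x)=e^{-t}\,\E[\nabla_lh(x^t+Z^t)]=e^{-t}\,\E\bigl[h(x^t+Z^t)(Z_l^t-\lambda_l^t)\bigr]/\lambda_l^t .
\]
The first expression proves the last two assertions. The second, with Bessel's inequality and $\mathrm{Var}[h(x^t+Z^t)]\le1/4$, gives
\[
\Bigl(\sum_l\lambda_l\{\nabla_lP_th(x)\}^2\Bigr)^{1/2}\le\frac{e^{-t}}{2\sqrt{1-e^{-t}}} .
\]
The right side has integral one. To obtain \eqref{cov}, multiply the first identity by $\Phi$ and use $Q[x_lF(x)]=\lambda_lQ[F(x+e_l)]$.
\end{proof}

We now come to the merging identity. Put
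\[
\chi(y)=(y-b)_+^2,\qquad \Sigma=b^2+\sum_{B\in\Pi_N}\chi(|B|),\qquad \psi=1-\frac{b^2}\Sigma .
\]
Since $(y-b)_+^2+b^2\ge y^2/2$, we have $\Sigma\ge(N/H)^2/2$, and so
\begin{equation}\label{psi}
0\le1-\psi\le2(bH/N)^2 .
\end{equation}

\begin{lem}\label{L4}
Fix $n'\ge n$ and a function $w$ of $\Pi_{n'}$ with values in $[0,1]$, and let $N\ge n'$. There are functions $\beta_1,\dots,\beta_b$ of $\Pi_N$ with the following properties.
\begin{enumerate}
\item[(i)] Suppose that the law of $\Pi_N$ has the form \eqref{eppf}, with any positive weights $U_k$ in place of $V_{N,k}$. Then, for every function $F$,
\[
\E[w\psi\,\xi_lF(\xi-e_l)]=p_l\,\E\Bigl[\frac{U_{K+1}}{\sigma U_K}\,\beta_lF(\xi)\Bigr].
\]
\item[(ii)] $|\beta_l-w\psi|\le CH^2l/N$. If $w=\ind_A$, then $\beta_l=0$ on $\{K_n>j\}$.
\item[(iii)] There is a function $\Xi$ of $\Pi$ such that, for every sequence $b=o(m)$,
\[
\max_{l\le b}\Bigl|\frac ml(\beta_l-w\psi)-\Xi\Bigr|\to0 .
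\]
The convergence holds almost surely and in every $L^p$, under $\P_s$ and under $\mathrm{PD}(\sigma,\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The product $w\psi\xi_l$ is the sum of $w\chi(|B''|)/\Sigma$ over pairs of blocks $(B',B'')$ such that $B'$ is counted by $\xi_l$ and $|B''|>b$. Merging the two gives a block $B$ of size $y>b+l$ and changes $\xi$ into $\xi-e_l$.

Conversely, such a block $B$ has $\binom yl$ subsets $B'$ of size $l$. Splitting one of them off from a partition with $K$ blocks multiplies its probability by
\[
\frac{U_{K+1}}{U_K}\,\frac{(1-\sigma)_{l-1}}{(y-1-\sigma)_{[l]}} .
\]
Since $\binom yl(1-\sigma)_{l-1}=(y)_{[l]}\,p_l/\sigma$, statement (i) holds with
\begin{equation}\label{beta}
\beta_l=\sum_{B:\ y=|B|>b+l}\frac{(y)_{[l]}}{(y-1-\sigma)_{[l]}}\cdot\frac{\chi(y-l)}{\Sigma-\chi(y)+\chi(y-l)}\cdot w_l(B).
\end{equation}
Here $w_l(B)$ is the average, over the subsets $B'$, of the value of $w$ after the split. If $\xi=\mathbf N$, the subsets that meet $[n]$ contribute zero to this average. Splitting cannot decrease $K_n$, which gives the second claim in (ii).

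Let $y_*=N/H$. In \eqref{beta} we have $y-l>y/2$. Hence the first factor is $1+O(l/y)$, and the denominator of the second is at least $y_*^2/8$. Also $|w_l(B)-w|\le n'l/y$, and $0\le\chi(y)-\chi(y-l)\le2ly$ for every $y\ge1$. Compare \eqref{beta} with $w\psi=\sum_Bw\chi(|B|)/\Sigma$. Each block of size $y$, including those absent from \eqref{beta}, contributes at most $Cly/y_*^2$ to the difference. Summing over the blocks proves (ii).

For (iii), fix a species with weight $P_B$ and block $B$, so that $y/N\to P_B$. Also $\Sigma/N^2\to\Sigma_2:=\sum_BP_B^2$. Uniformly in $l\le b$, the three factors in \eqref{beta} are
\begin{gather*}
1+\{1+\sigma+o(1)\}\frac ly,\qquad \frac{\chi(y)}\Sigma\Bigl[1+\Bigl\{\frac{2P_B^2}{\Sigma_2}-2+o(1)\Bigr\}\frac ly\Bigr],\\
w+\Bigl\{\sum_{i\in B\cap[n']}(w^{(i)}-w)+o(1)\Bigr\}\frac ly .
\end{gather*}
Here $w^{(i)}$ is the value contributed to $w_l(B)$ by a subset with $B'\cap[n']=\{i\}$; it depends only on $\Pi_{n'}$ and $i$. So the contribution of $B$ to $(m/l)(\beta_l-w\psi)$ converges, uniformly in $l$, to
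\[
\Xi_B=\frac{P_B}{\Sigma_2}\Bigl\{w\Bigl(\sigma-1+\frac{2P_B^2}{\Sigma_2}\Bigr)+\sum_{i\in B\cap[n']}(w^{(i)}-w)\Bigr\}.
\]
This contribution is at most $CH^2y/N$ in absolute value. Moreover, $H$ converges, and $\sum_B|y/N-P_B|\to0$ by Scheff\'e's lemma. We may therefore sum over $B$ and take $\Xi=\sum_B\Xi_B$. Convergence in $L^p$ follows from (ii) and Lemma~\ref{L1}, since $S$ has all moments under $\mathrm{PD}(\sigma,\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Let $0\le h\le1$. Lemma~\ref{L3} and Lemma~\ref{L4}(i) give
\begin{equation}\label{basic}
\E_s[w\psi\{h(\xi)-Q_\Lambda h\}]=\E_s\Bigl[\sum_l\lambda_l\{R(\beta_l-w\psi)+w\psi(R-1)\}g_l(\xi)\Bigr].
\end{equation}
Let $\mathcal K$ be an event outside which $w$ and all the $\beta_l$ vanish. We claim that
\begin{equation}\label{upper}
\sup_h\bigl|\E_s[w\{h(\xi)-Q_\Lambda h\}]\bigr|\le C_s\,\eps\,\P_s[\mathcal K]^{1/2}.
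\end{equation}
If the hypotheses of Lemma~\ref{L2} fail, or if $N<n'$, then $(1+s)\eps_1$ is bounded below and \eqref{upper} is trivial.

Otherwise, use $|\sum_l\lambda_lc_lg_l|\le(\sum_l\lambda_lc_l^2)^{1/2}$ and $\sum_{l\le b}l^2p_l\le Cb^{2-\sigma}$. By Lemmas~\ref{L2} and~\ref{L4}(ii), the sum in \eqref{basic} is bounded in absolute value by
\[
C\,\ind_{\mathcal K}\Bigl\{\sqrt s\,H^2\eps_2+\sqrt\Lambda\,\frac{1+|K-\Lambda|}m\Bigr\}.
\]
By \eqref{psi}, removing $\psi$ from the left side of \eqref{basic} costs at most $2\eps_2\E_s[\ind_{\mathcal K}H^2]$. The Cauchy--Schwarz inequality and Lemma~\ref{L1} now give \eqref{upper}.

Take $w=\ind_A$ and $\mathcal K=\{K_n\le j\}$. Then
\[
\P_s[A]\,\Delta(s)\le C_s\,\eps\,\P_s[K_n\le j]^{1/2}.
\]
If $b=o(m)$, then $\Delta(s)\to0$ for each $s$, and $\Delta\to0$ by bounded convergence. By \eqref{Vs} and \eqref{wright},
\[
\P_s[K_n\le j]\le C(1+s)^{-(n-j)/(1-\sigma)} .
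\]
So, for a large enough $\tau=\tau(\sigma)$, either hypothesis in (ii) makes $C_s\P_s[K_n\le j]^{1/2}$ integrable against the prior law of $S$. This proves (ii).

Finally, suppose that $b\ge\delta m$ along a subsequence, with $\delta>0$. Under $Q_{sm^\sigma}$, the sum of the coordinates $x_l$ with $\delta m/2<l\le\delta m$ is Poisson, and its mean tends to a positive multiple of $s$. When this sum exceeds $4/\delta$, we have $\sum_llx_l>2m$. On the other hand, $\sum_ll\xi_l\le n+m$ always. By Fatou's lemma, $\Delta$ stays bounded away from zero along the subsequence. \qed

\subsection{Proof of Theorem~\ref{T2}}
Fix $s$ and write $Q=Q_\Lambda$. Every integrable function $\Theta$ of $\Pi$ can be approximated in $L^1$ by functions of $\Pi_{n'}$. Hence \eqref{upper} implies
\begin{equation}\label{mix}
\sup_{|h|\le1}\bigl|\E_s[\Theta h(\xi)]-\E_s[\Theta]\,Qh\bigr|\to0 .
\end{equation}
From now on $w=\ind_A$. By Lemmas~\ref{L1} and~\ref{L2},
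\begin{equation}\label{Rexp}
\E_s|R-1|=O(m^{\sigma/2-1}),\qquad \E_s\Bigl|R-1-\sigma^2\frac{\Lambda-K}m\Bigr|=o(m^{\sigma/2-1}).
\end{equation}

\emph{Step 1: the mean of $\Xi$.} We show that
\begin{equation}\label{Xi}
\E_s[\Xi]=\P_s[A]\,\kappa(s).
\end{equation}
As $\Xi$ does not depend on the sequence $b$, we take $b=l=\lfloor m^{3/4}\rfloor$ in this step.

By (P2), the weights of the unobserved species have intensity $s\nu(\dd x)f_a(1-x)/f_a(1)$. If $Y$ is beta $(l-\sigma,m-l+1)$, it follows that
\begin{align*}
\E_{A,s}[N_{l,m}]&=sp_l\frac{\Gamma(m+1)}{\Gamma(m+1-\sigma)}\,\frac{\E[f_a(1-Y)]}{f_a(1)}\\
&=\lambda_l\Bigl\{1-\frac lm\Bigl(\frac{W_{a-1}(s)}{W_a(s)}+o(1)\Bigr)\Bigr\}.
\end{align*}
Also by (P2), the weight of the $i$th observed species has density
\[
\frac{x^{n_i-\sigma-1}}{\Gamma(n_i-\sigma)}\,\frac{f_{a-n_i+\sigma}(1-x)}{f_a(1)} .
\]
So this species has final frequency $l$ with probability asymptotic to
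\[
\frac{l^{n_i-\sigma-1}m^{\sigma-n_i}}{\Gamma(n_i-\sigma)}\,\frac{W_{a-n_i+\sigma}(s)}{W_a(s)} .
\]
After division by $\lambda_ll/m$, this tends to $W_{a-1+\sigma}(s)/\{\sigma sW_a(s)\}$ if $n_i=1$, and to zero otherwise. Therefore
\[
\E_s[w\xi_l]=\P_s[A]\,\lambda_l\{1+(\kappa(s)+o(1))\,l/m\}.
\]

On the other hand, Lemma~\ref{L4} with $F=1$, together with \eqref{psi} and \eqref{Rexp}, gives
\[
\E_s[w\psi\xi_l]=\lambda_l\E_s[R\beta_l]=\lambda_l\{\P_s[A]+(\E_s[\Xi]+o(1))\,l/m\}.
\]
By \eqref{psi}, the two left sides differ by at most
\[
2(l/m)^2\bigl\{m^{1/8}\E_s[w\xi_l]+N\,\E_s[H^2;H^2>m^{1/8}]\bigr\}.
\]
This is $o(\lambda_ll/m)$, because all moments of $H$ are bounded. Thus \eqref{Xi} holds.

\emph{Step 2: first-order expansion.} Return to a general $b=o(m)$. All error terms below are uniform in $h$. Put
\[
\Upsilon_1=\Lambda^{-1/2}\sum_l\lambda_lg_l,\qquad \Upsilon_2=\Bigl(\sum_ll^2\lambda_l\Bigr)^{-1/2}\sum_ll\lambda_lg_l .
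\]
Both functions are bounded by one. Insert Lemma~\ref{L4}(iii), \eqref{psi} and \eqref{Rexp} in \eqref{basic}. This gives
\begin{align*}
\E_s[w\{h(\xi)-Qh\}]={}&\frac{(\sum_ll^2\lambda_l)^{1/2}}m\,\E_s[\Xi\,\Upsilon_2(\xi)]\\
&+\frac{\sigma^2\Lambda}m\,\E_s\Bigl[w\,\frac{\Lambda-K}{\sqrt\Lambda}\,\Upsilon_1(\xi)\Bigr]+o(\eps).
\end{align*}
By \eqref{mix} and \eqref{Xi}, the first expectation on the right is $\P_s[A]\kappa(s)Q\Upsilon_2+o(1)$. We claim that the second is
\begin{equation}\label{second}
\P_s[A]\;Q\Bigl[\frac{\Lambda\rho_b-|x|}{\sqrt\Lambda}\,\Upsilon_1\Bigr]+o(1).
\end{equation}

Fix $k$, put $b'=b\vee k$, and let $\xi'$ be the vector of the first $b'$ counts. Then $K=|\xi'|+K^{>b'}+O(1)$. By Lemma~\ref{L1}, replacing $\Lambda-K$ by $\Lambda\rho_{b'}-|\xi'|$ changes the expectation by at most $C(s)(1-\rho_k)^{1/2}+o(1)$, where $C(s)$ does not depend on $k$.

The variable $(\Lambda\rho_{b'}-|\xi'|)/\sqrt\Lambda$ is bounded in $L^2$, both under $\P_s$ and under the Poisson law. So, by truncation and \eqref{mix} for $b'$, we may compute the expectation under the Poisson law, up to the factor $\P_s[A]$ and an error $o(1)$. Under that law the coordinates $b<l\le b'$ are independent of $\Upsilon_1$, and their centered sum contributes nothing. Letting $k\to\infty$ proves \eqref{second}.

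Now define
\[
\Phi(x)=\frac{\kappa(s)}m\sum_ll(x_l-\lambda_l)+\frac{\sigma^2}{2m}\bigl\{|x|-(|x|-\Lambda\rho_b)^2\bigr\}.
\]
Then $Q\Phi=0$ and $m\nabla_l\Phi=\kappa(s)l+\sigma^2(\Lambda\rho_b-|x|)$. By \eqref{cov},
\begin{equation}\label{exp}
\E_{A,s}[h(\xi)]-Qh=Q[h\Phi]+o(\eps).
\end{equation}
Taking the supremum over $h$ gives $\Delta(s)=\frac12Q|\Phi|+o(\eps)$.

\emph{Step 3: the Gaussian limit.} Let $T=\sum_l(l-\mu_b)x_l$. Then $QT=0$, $QT^2=\Lambda v_b$, and
\begin{equation}\label{split}
\sum_ll(x_l-\lambda_l)=T+\mu_b(|x|-\Lambda\rho_b).
\end{equation}
The last term contributes $O(b^{1-\sigma}m^{\sigma/2-1})$ to $Q|\Phi|$. This is $o(\eps_1)$ for $b\le m^{\sigma/2}$, and $o(\eps_2)$ for larger $b$.

For $b=1$ we have $T=0$. For $b\ge2$, the variables $(|x|-\Lambda\rho_b)/\sqrt{\Lambda\rho_b}$ and $T/\sqrt{\Lambda v_b}$ are standardized and uncorrelated. They are linear in independent Poisson variables, with coefficients $O((b/m)^{\sigma/2})$. Hence they converge jointly to $(\zeta_1,\zeta_2)$, and their fourth moments are bounded. The theorem follows. \qed

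\subsection{Proof of Theorem~\ref{T3}}
The bounds that led to \eqref{upper}, together with \eqref{Xi} and Fatou's lemma, give
\begin{equation}\label{dom}
\P_s[A]\sqrt s\,|\kappa(s)|\le C_s\,\P_s[K_n\le j]^{1/2}.
\end{equation}
So $\E_A[\sqrt S|\kappa(S)|]$ is finite in both cases. In case (a) it is positive, because $S$ has a density. We shall show that, uniformly in $0\le h\le1$,
\begin{equation}\label{goal}
\E_A[h(\xi)]-\E_A[Q_{Sm^\sigma}h]=\frac1m\E_A\bigl[\kappa(S)\,Q_{Sm^\sigma}[hT]\bigr]+o(\eps_2).
\end{equation}

This suffices. Indeed, $|Q[hT]|\le\frac12Q|T|$. For $b\ge2$, the ratio $Q_{sm^\sigma}|T|/\sqrt{m^\sigma v_b}$ is at most $\sqrt s$ and tends to $\sqrt{2s/\pi}$. This gives the upper bound. For the lower bound, let $h$ be the indicator of the set where $x\ne0$ and
\[
T(x)\,\kappa\Bigl(\frac{|x|}{\rho_bm^\sigma}\Bigr)>0 .
\]
Under $Q_{sm^\sigma}$ the argument of $\kappa$ tends to $s$ in probability. Hence
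\[
\kappa(s)Q_{sm^\sigma}[hT]=\tfrac12|\kappa(s)|\,Q_{sm^\sigma}|T|+o(\sqrt{m^\sigma v_b}),
\]
and dominated convergence applies.

\emph{Case (b).} Here $\eps_1=o(\eps_2)$. So \eqref{goal} follows from \eqref{exp} and \eqref{split} by dominated convergence, with the majorants \eqref{upper} and \eqref{dom}.

\emph{Case (a).} Let $\E^\theta$ refer to $\mathrm{PD}(\sigma,\theta)$. Let $G$ be a gamma $(N+\theta,1)$ variable independent of $\Pi$, and put
\[
\Lambda'=SG^\sigma,\qquad S'=\Lambda'/m^\sigma .
\]
The following representation is essentially that of \cite[Section~2.1]{DF}. By the moments of \eqref{post}, applied to a sample of size $N$, the law of $\Lambda'$ given $\Pi_N$ is gamma $(K+\theta/\sigma,1)$. Since $V_{N,k}\propto\sigma^k\Gamma(k+\theta/\sigma)$, the law of $\Pi_N$ given $\Lambda'$ has the form \eqref{eppf} with $U_k\propto(\sigma\Lambda')^k$.

Let $h$ take values in $[0,1]$, and allow it to depend on $\Lambda'$ as well as on $x$. Lemmas~\ref{L3} and~\ref{L4} give
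\begin{equation}\label{basic2}
\E^\theta[w\psi\{h(\xi)-Q_{\Lambda'}h\}\mid\Lambda']=\E^\theta\Bigl[\sum_l\Lambda'p_l(\beta_l-w\psi)g_l(\xi)\Bigm|\Lambda'\Bigr].
\end{equation}
The mean absolute value of the right side is at most $C\eps_2\E^\theta[H^2\sqrt{S'}]\le C\eps_2$. As in \eqref{mix}, it follows that
\[
\sup_{|h|\le1}\bigl|\E^\theta[\Theta\{h(\xi)-Q_{\Lambda'}h\}]\bigr|\to0
\]
for every integrable function $\Theta$ of $\Pi$.

Now take $w=\ind_A$, and define $\Upsilon_2$ with $\lambda_l=\Lambda'p_l$. Note that $S'\to S$ in every $L^p$. We use Lemma~\ref{L4}(iii), then the last display with $\Theta=\Xi\sqrt S$, and then \eqref{Xi}. The mean of the right side of \eqref{basic2} becomes
\[
\frac{(m^\sigma\sum_{l\le b}l^2p_l)^{1/2}}m\Bigl\{\E^\theta\bigl[\ind_A\,\kappa(S)\sqrt S\;\Psi(S')\bigr]+o(1)\Bigr\},
\]
where $\Psi(S')=Q_{\Lambda'}\Upsilon_2$ is bounded by one. The increment $\log S'-\log S$ is independent of $\Pi$ and tends to zero, and $\log S$ has a density. By continuity of translations in $L^1$, we may replace $\Psi(S')$ by $\Psi(S)$, uniformly in $\Psi$.

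Apply this with $\eta(S')h(x)$ in place of $h$, where now $h$ depends on $x$ only; the bound on $\eta$ affects only the constants. The increment $\log S'-\log S$ has mean and second moment $O(1/m)$. By regularity and Taylor's formula,
\[
\E^\theta[\ind_A\eta(S')h(\xi)]=\E^\theta[\ind_A\eta(S)h(\xi)]+O(1/m).
\]
By \eqref{post}, \eqref{rec} and \eqref{wright}, the density of $\log S$ given $A$ under $\mathrm{PD}(\sigma,\theta)$ has two integrable derivatives. Therefore
\begin{equation}\label{SS}
\text{given }A,\text{ the laws of }S'\text{ and }S\text{ are at total variation distance }O(1/m).
\end{equation}
Combining these facts with \eqref{psi} and \eqref{cov}, we obtain \eqref{goal} with the left side of \eqref{split} in place of $T$.

It remains to discard the last term of \eqref{split}. One has
\[
Q_{sm^\sigma}[h\,(|x|-sm^\sigma\rho_b)]=s\,\partial_sQ_{sm^\sigma}h ,
\]
and this is at most $\sqrt{sm^\sigma}$ in absolute value. Let $q$ be the posterior density of $S$. Approximate $\kappa(s)\sqrt s\,q(s)$ in $L^1$ by smooth functions with compact support in $(0,\infty)$, and integrate by parts. This shows that, uniformly in $h$,
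\[
\int_0^\infty\kappa(s)q(s)\,s\,\partial_sQ_{sm^\sigma}h\,\dd s=o(m^{\sigma/2}).
\]
Since $\mu_b\le Cb^{1-\sigma/2}$, the discarded term is $o(\eps_2)$. \qed

\subsection{Proof of Theorem~\ref{T4}}
Here constants depend only on $\sigma$. Put $\lambda=sn^\sigma$ and $\epsilon=(j+\lambda+\sqrt\lambda|j-\lambda|)/n$. We may assume that $\epsilon$ is small, and then $a\ge1$.

Let $\P^0$ be the law of a Poisson process with intensity $se^{-nx}\nu(\dd x)$. Under $\P^0$, the sum $D$ of the points has mean $d_0=\sigma\lambda/n$ and variance at most $\lambda/n^2$. For $|z|\le n/2$,
\[
0\le\log\E^0[e^{z(D-d_0)}]=s\{n^\sigma-(n-z)^\sigma\}-zd_0\le C\lambda z^2/n^2 .
\]
By (P2), the law of the unobserved weights has a density proportional to $e^X$ with respect to $\P^0$. Here $X=\ell(D)-\ell(d_0)$, where $\ell(y)=(a-1)\log(1-y)+ny$ for $y<1$ and $\ell(y)=-\infty$ otherwise. The function $\ell$ is concave, and
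\[
z_0:=\ell'(d_0)=\frac{\sigma(j-\lambda)+1}{1-d_0}
\]
satisfies $|z_0|\le n/4$ and $|z_0|\sqrt\lambda/n\le C\epsilon$.

We have $X\le z_0(D-d_0)$ always, and $X\ge z_0(D-d_0)-2n(D-d_0)^2$ when $D\le1/2$. Hence
\begin{align*}
\E^0|e^X-1|\le{}&\E^0|e^{z_0(D-d_0)}-1|+|z_0|\,\E^0|D-d_0|\\
&+2n\,\mathrm{Var}^0(D)+\P^0[D>1/2]\le C\epsilon .
\end{align*}
So the two laws are within $C\epsilon$ in total variation. In particular, $\E_{A,s}[D]\le d_0+C\epsilon\le C\epsilon$.

Given the weights, the number of additional observations that fall on unobserved species is binomial $(m,D)$. This law is within $D$ of the Poisson law with mean $mD$ in total variation \cite{BH}. At a cost $C\epsilon$, we may therefore give each unobserved species of weight $x$ an independent Poisson frequency with mean $mx$, and then replace the law of the weights by $\P^0$. By the marking theorem, the resulting counts are independent Poisson variables with means
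\[
s\int_0^\infty e^{-(n+m)x}\frac{(mx)^l}{l!}\,\nu(\dd x)=sp_l\,m^l(n+m)^{\sigma-l}.
\]
This proves the bound. Lemma~\ref{L1} with $k=0$ and a basic sample of size one gives $\E_s|K_n-sn^\sigma|\le C_sn^{\sigma/2}$, and the last assertion follows. \qed

\subsection{Proof of Theorem~\ref{T5}}
Let $Y$ be mixed Poisson with mean $\lambda Z_{n,j}$. We first show that
\begin{equation}\label{K}
\sup_y|\P_A[\xi_l\le y]-\P[Y\le y]|\le Cm^{(\sigma-1)/2}\lambda^{-1}.
\end{equation}
Since $lp_l\le\sigma$, we have $l\le m$ and $\lambda l/m\le m^{\sigma-1}$. Use \eqref{basic2} with $b=l$ and $h(x)=\ind\{x_l\le y\}$, for an integer $y\ge0$. Only $g_l$ is nonzero. Put $J=\lambda S'|g_l|$, so that $J\le\sqrt{\lambda S'}$. By Lemma~\ref{L4}(ii), \eqref{psi} and \eqref{SS}, the left side of \eqref{K} is at most
\begin{equation}\label{K2}
C\,\frac lm\Bigl\{1+\sup_y\E^\theta[H^2J(\xi)]\Bigr\}.
\end{equation}

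As $g_l\le0$, identity \eqref{cov} with $\Phi=x_l$ gives $Q_{\Lambda'}J=(\lambda S')^{y+1}e^{-\lambda S'}/y!$. The mean of this quantity is at most the supremum of the density of $\log S'$, which is bounded uniformly in $m$. Now apply \eqref{basic2} again, with $w=1$ and the test function $J/\sqrt{\lambda S'}$, which depends only on $x_l$ and $\Lambda'$. Multiplying by $\sqrt{\lambda S'}$ and taking means, we get
\[
\E^\theta[J(\xi)]\le\E^\theta[Q_{\Lambda'}J]+C\lambda l/m\le C .
\]
All moments of $H$ are bounded. Splitting according to whether $H^2\le m^{(1-\sigma)/2}$ therefore gives $\E^\theta[H^2J(\xi)]\le Cm^{(1-\sigma)/2}$. Together with \eqref{K2}, this proves \eqref{K}.

Let $F$ be the distribution function of $Z_{n,j}$, and put $\gamma'=\gamma\wedge1$ and $\widetilde F(y)=\lambda^{\gamma'}F(y/\lambda)$. By \eqref{post}, \eqref{rec} and \eqref{wright},
\[
|\widetilde F^{(i)}(y)|\le Cy^{\gamma'-i},\qquad i=0,1,2,\quad y>0 .
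\]
Suppose that $k-1\le\lambda x<k$ for an integer $k\ge1$, and let $G_k$ be gamma $(k,1)$. Then $\P[Y\le\lambda x]=\lambda^{-\gamma'}\E[\widetilde F(G_k)]$. The derivative bounds give $|\widetilde F(k)-\widetilde F(\lambda x)|\le C$. They also give, for all $y>0$,
\[
|\widetilde F(y)-\widetilde F(k)-\widetilde F'(k)(y-k)|\le Ck^{\gamma'-2}(y-k)^2 ,
\]
by Taylor's formula if $y\ge k/2$ and directly otherwise. Since $G_k$ has mean and variance $k$, we obtain $|\P[Y\le\lambda x]-F(x)|\le C\lambda^{-\gamma'}$. With \eqref{K}, this is the upper bound.

For the lower bound, note that $\xi_l/\lambda$ never lies strictly between $\lceil\lambda\rceil/\lambda$ and $(\lceil\lambda\rceil+1)/\lambda$. This interval is contained in $[1,3]$, where the density \eqref{post} is bounded below. So the distance is at least $c/\lambda$ for some $c>0$. This settles the case $\gamma\ge1$, and also the case of bounded $m$. If $\gamma<1$, then
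\[
\P[Y=0]=\E[e^{-\lambda Z_{n,j}}]\ge e^{-1}F(1/\lambda)\ge c\lambda^{-\gamma},
\]
whereas $F(0)=0$. For large $m$, the lower bound now follows from \eqref{K}. \qed

\end{document}
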